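\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Sharp shrinking target laws]{Sharp shrinking target laws on Sturmian sequences for every irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_N(x)$ count the steps $j\le N$ at which the Sturmian coding of $x$ under the rotation $R_\alpha$ does not determine its next symbol, and let $E_N$ be the mean of $S_N$. Chaika and Constantine showed that $\log S_N(x)\sim\log E_N$ for almost all $\alpha$ and $x$. We prove this for every irrational $\alpha$ and almost all $x$, and give sharp integral tests for the error, one for arbitrary $\alpha$ and one for typical $\alpha$. For each $\alpha$ we find all limit points of $S_N/E_N$, and we characterize the $\alpha$ for which $S_N\sim E_N$. We also extend the logarithmic law to almost every interval exchange transformation.
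\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}

This paper concerns a shrinking target problem whose targets are produced by the dynamics. Let $\alpha\in(0,1)$ be irrational, let $R_\alpha(x)=x+\alpha \pmod 1$ on $[0,1)$, and write $\lambda$ for Lebesgue measure. Given targets whose measures have divergent sum, one asks whether the number of hits is asymptotic to its mean. For balls, Chaika and Constantine gave the following answer.

\begin{thm}[\cite{CC1}]
There is a full measure set of $\alpha$ with this property. If $ir_i$ is non-increasing, $\sum r_i=\infty$ and $y\in[0,1)$, then for almost every $x$,
\[\#\{1\le i\le N: R_\alpha^ix\in B(y,r_i)\}\sim\sum_{i=1}^N2r_i.\]
\end{thm}

In \cite{CC2} they turned to targets coming from the Sturmian coding. Put $c_i(x)=0$ if $R_\alpha^ix\in[0,\alpha)$ and $c_i(x)=1$ otherwise. Call $x$ \emph{undetermined at step} $j$ if some point has the same symbols $c_0,\dots,c_j$ as $x$ but a different symbol $c_{j+1}$. Equivalently, the word $c_0\dots c_j$ is right special. Let $V_j$ be the set of such $x$, and let
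\[S_N(x)=\sum_{j=1}^N\chi_{V_j}(x),\qquad E_N=\sum_{j=1}^N\lambda(V_j).\]

\begin{thm}[\cite{CC2}]\label{thm:CC}
For almost every $\alpha$ and almost every $x$, the quotient $\log S_N(x)/\log E_N$ tends to $1$, while $S_N(x)/E_N$ has no limit.
\end{thm}

The proof of the first assertion uses a diophantine condition on $\alpha$. We show that no condition is needed, and we find the best rate valid for all $\alpha$. Call $\psi:(0,\infty)\to[1,\infty)$ \emph{admissible} if both $\psi(y)$ and $y/\psi(y)$ are non-decreasing. Only large $y$ matter, and in examples we specify $\psi$ only there.

\begin{thmA}
For every irrational $\alpha$,
\[\lim_{N\to\infty}\frac{\log S_N(x)}{\log E_N}=1\]
for almost every $x$. More precisely, let $\psi$ be admissible. If
\begin{equation}\label{eq:testA}
\int_1^\infty\frac{dy}{y\,\psi(y)\log(2+\psi(y))}
\end{equation}
converges, then for every irrational $\alpha$ we have $\psi(E_N)S_N(x)/E_N\to\infty$ for almost every $x$. If it diverges, then for some irrational $\alpha$ we have $\liminf\psi(E_N)S_N(x)/E_N=0$ for almost every $x$.
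\end{thmA}

For instance, the bound
\[S_N(x)\ge \frac{E_N}{\log E_N\,(\log\log\log E_N)^{\gamma}}\quad\text{for almost every $x$ and all large $N$}\]
holds for all irrational $\alpha$ if and only if $\gamma>1$.

Theorem A comes from a formula valid for each individual $\alpha=[0;a_1,a_2,\dots]$. Let $p_n/q_n$ be the convergents, let $\theta_n=|q_n\alpha-p_n|$ with $\theta_{-1}=1$, and set
\[A_n=\sum_{i=1}^na_i,\qquad h_n=\tfrac12a_nq_{n-1}(\theta_{n-2}+\theta_{n-1}+\theta_n),\qquad M_n=\sum_{i=1}^nh_i.\]
Let $G_n(t)$ be the volume of $\{u\in[-\frac12,\frac12]^n: M_n+\sum_i a_iu_i\le tM_n\}$. Define
\[\kappa(\alpha,\psi)=\sup\Big\{c\ge0:\ \sum_{n=1}^\infty\frac{a_n}{A_n}\,G_n\Big(\frac{c}{\psi(M_n)}\Big)<\infty\Big\}\in[0,\infty],\]
and write $\kappa(\alpha)$ for its value when $\psi\equiv1$. For $0<t<1$, let $m_n(t)$ be the least number of terms among $a_1,\dots,a_n$ whose sum is at least $tA_n$.

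\begin{thmB}
Let $\alpha$ be irrational.
\begin{enumerate}
\item[(i)] For each admissible $\psi$ and almost every $x$,
\[\liminf_{N\to\infty}\psi(E_N)\frac{S_N(x)}{E_N}=\kappa(\alpha,\psi).\]
\item[(ii)] For almost every $x$, the set of limit points of $S_N(x)/E_N$ is the interval $[\kappa(\alpha),2-\kappa(\alpha)]$.
\item[(iii)] We have $S_N(x)/E_N\to1$ for almost every $x$ if and only if
\begin{equation}\label{eq:crit}
\sum_{n=1}^\infty\frac{a_n}{A_n}\,e^{-m_n(t)}<\infty\quad\text{for every }t\in(0,1).
\end{equation}
Otherwise $S_N(x)/E_N$ has no limit, for almost every $x$.
\end{enumerate}
\end{thmB}

Condition \eqref{eq:crit} holds whenever $a_n=o(A_n/\log\log A_n)$, for example when $\alpha$ is badly approximable or $\alpha=e-2$ (Remark \ref{rem:examples}). For these $\alpha$ the logarithms can be removed. For typical $\alpha$, both assertions of Theorem \ref{thm:CC} take the following exact form.

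\begin{thmC}
Let $\psi$ be admissible. For almost every $\alpha$ and almost every $x$, the value of $\liminf\psi(E_N)S_N(x)/E_N$ is $\infty$ or $0$ according as
\begin{equation}\label{eq:testC}
\int_2^\infty\frac{dy}{y\,(\log y)\,\psi(y)^2}
\end{equation}
converges or diverges. Moreover, for almost every $\alpha$ and $x$, the set of limit points of $S_N(x)/E_N$ is $[0,2]$, and
\[\liminf_{N\to\infty}\frac{\log S_N(x)-\log E_N}{\log\log\log E_N}=-\frac12,\qquad
\liminf_{N\to\infty}\frac{S_N(x)}{\log N\,\log\log N}=\frac6{\pi^2}.\]
\end{thmC}

The definitions of $V_j$, $S_N$ and $E_N$ make sense for any interval exchange transformation, coded by the intervals it exchanges. The logarithmic law extends to this setting, although here we do not claim sharp rates.

\begin{thmD}
Fix an irreducible permutation of $d\ge2$ symbols. For almost every interval exchange transformation with this permutation, $\log S_N(x)/\log E_N\to1$ for almost every $x$.
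\end{thmD}

We know of no earlier sharpening of Theorem \ref{thm:CC}. Apart from \cite{CC2}, the closest work concerns Ostrowski digits, of which the variables $X_n$ below are a variant. Vershik and Sidorov \cite{VS} described such digits as a Markov chain and proved limit laws under growth conditions on the $a_n$. Those conditions are not Lebesgue generic; see \cite[Theorem 3.9]{Sid}. Berth\'e and Lee \cite{BL} proved a central limit theorem for a random pair $(\alpha,x)$ and functions of the digits of size $O(\log a_n)$. Our summands have size comparable to $a_n$, and $\alpha$ is arbitrary.

\subsection{Notation and outline}

We take $q_{-1}=0$, $q_0=1$ and $A_0=M_0=0$. For $n\ge1$ we use the standard identities
\begin{equation}\label{eq:cf}
q_n=a_nq_{n-1}+q_{n-2},\quad \theta_{n-2}=a_n\theta_{n-1}+\theta_n,\quad q_{n-1}\theta_{n-2}+q_{n-2}\theta_{n-1}=1,
\end{equation}
together with $q_n\alpha\equiv(-1)^n\theta_n\pmod1$. Given an admissible $\psi$, we write $\phi(y)=y/\psi(y)$. Both functions are continuous, and $\phi(y)\le\phi(\rho y)\le\rho\phi(y)$ for $\rho\ge1$.

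Two probabilistic tools recur. Hoeffding's inequality \cite{Hoe} says that a sum of independent variables, lying in intervals of lengths $b_i$, falls at least $u>0$ below its mean with probability at most $\exp(-2u^2/\sum b_i^2)$. The conditional Borel--Cantelli Lemma \cite[\S12.15]{Wil} says that if events $H_n$ are adapted to a filtration $(\mathcal G_n)$, then infinitely many of them occur almost surely on the event $\sum\PP(H_n\mid\mathcal G_{n-1})=\infty$.

Section \ref{sec:model} replaces $S_N$ by a weighted sum of independent uniform variables. The error is negligible however large the $a_n$ are. Theorem B is proved in Section \ref{sec:B}, and Theorems A and C are deduced from it in Sections \ref{sec:A} and \ref{sec:C}. Section \ref{sec:D} proves Theorem D and is independent of the others.

\section{Reduction to independent random variables}\label{sec:model}

Let $z_k=(1-k)\alpha\pmod 1$. For $k\ge1$, let $\mathcal Q_k$ be the partition of the circle into half-open arcs by $z_0,\dots,z_{k-1}$, and let $W_k$ be the arc of $\mathcal Q_k$ containing $z_k$. The word $c_0\dots c_j$ is constant on each arc of $\mathcal Q_{j+2}$. Since exactly $j+2$ such words occur \cite[Chapter 2]{Lot}, different arcs carry different words. Therefore $V_j=W_{j+2}$.

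It is convenient to work with
\[S'_K=\sum_{k=1}^{K-1}\chi_{W_k},\qquad E'_K=\int S'_K\,d\lambda.\]
We have $0\le S'_{N+3}-S_N\le2$, and we will see that $S'_K(x)\to\infty$ for every $x$. So Theorems A, B and C are unaffected if $S_N,E_N$ are replaced by $S'_N,E'_N$. Put
\[K_n=q_n+q_{n-1},\qquad X_n=\sum_{k=K_{n-1}}^{K_n-1}\chi_{W_k},\qquad Y_n=X_1+\dots+X_n=S'_{K_n}.\]
The times $[K_{n-1},K_n)$ form \emph{level} $n$. We divide them into $a_n$ consecutive \emph{blocks} of length $q_{n-1}$.

The first lemma is a form of the three distance theorem; compare the description of the targets in \cite[\S2]{CC2}.

\begin{lem}\label{lem:cut}
The partition $\mathcal Q_{K_{n-1}}$ consists of $q_{n-1}$ arcs of length $\theta_{n-2}$ and $q_{n-2}$ arcs of length $\theta_{n-1}$, called the long and short arcs of level $n$. During level $n$ the short arcs are not cut. Each long arc loses one slice of length $\theta_{n-1}$ in each block, leaving a remainder of length $\theta_n$.
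\end{lem}

\begin{proof}
Let $L_i^n$ be the arc of length $\theta_{n-2}$ which leaves $z_i$ in the direction $(-1)^{n-1}$. We show by induction that the long arcs are the $L_i^n$ with $0\le i<q_{n-1}$, and the short arcs are the $L_i^{n+1}$ with $0\le i<q_{n-2}$. For $n=1$ the only arc is the whole circle.

The points inserted during level $n$ are
\[z_{i+q_{n-2}+bq_{n-1}}=z_i+(-1)^{n-1}(\theta_{n-2}-b\theta_{n-1}),\qquad 0\le i<q_{n-1},\quad 1\le b\le a_n,\]
where $b$ is the number of the block. This point cuts the slice $L^{n+1}_{i+q_{n-2}+(b-1)q_{n-1}}$ from what is left of $L_i^n$, and the final remainder is $L_i^{n+2}$. The slices and the old short arcs together are the $L_m^{n+1}$ with $0\le m<q_n$. This completes the induction.
\end{proof}

Thus $X_n=0$ on the short arcs of level $n$, $X_n=b$ on the $b$th slice of a long arc, and $X_n=a_n$ on its remainder. A point lies in exactly one $W_k$ in each of the first $X_n$ blocks of level $n$, and in none in the later blocks. Consequently
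\begin{equation}\label{eq:between}
|S'_K-Y_n-\min(t,X_{n+1})|\le1\qquad\text{if }K=K_n+tq_n,\quad t\in[0,a_{n+1}].
\end{equation}
A short arc of one level is a long arc of the next. So $X_1\ge1$ and no two consecutive $X_n$ vanish, which gives $Y_n\ge n/2$.

Summing an arithmetic progression,
\[\int X_n\,d\lambda=q_{n-1}\sum_{b=0}^{a_n-1}(\theta_{n-2}-b\theta_{n-1})=h_n,\]
so $E'_{K_n}=M_n$. By \eqref{eq:cf} we have $q_{n-1}\theta_{n-2}\le1\le q_{n-1}(\theta_{n-2}+\theta_{n-1})$ and $a_nq_{n-1}\theta_{n-1}\le1$. Together with $X_n\le a_n$, these give
\begin{equation}\label{eq:h}
a_n/2\le h_n\le\min(a_n,\,1+a_n/2),\qquad A_n/2\le M_n\le A_n.
\end{equation}

Given independent variables $\xi_1,\xi_2,\dots$, uniform on $(0,1)$, we set $Z_0=0$ and
\[Z_n=M_n+\sum_{i=1}^na_i(\xi_i-\tfrac12).\]
Then $G_n(t)=\PP(Z_n\le tM_n)$. By \eqref{eq:h},
\begin{equation}\label{eq:inc}
a_n\xi_n\le Z_n-Z_{n-1}\le1+a_n\xi_n,\qquad Z_n\le2M_n.
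\end{equation}
Let $\mathcal G_n$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_n$.

\begin{prop}\label{prop:couple}
For every irrational $\alpha$, the $\xi_n$ can be defined on an extension of $([0,1),\lambda)$ in such a way that
\begin{equation}\label{eq:close}
-1\le X_n-a_n\xi_n\le2\quad\text{for all }n
\end{equation}
and $Y_n/Z_n\to1$ almost surely.
\end{prop}

\begin{proof}
Let $\beta_n=\theta_{n-2}/\theta_{n-1}$, so that $a_n<\beta_n<a_n+1$. Let $\sigma_n$ be the indicator of $\{X_n=a_n\}$, with $\sigma_0=0$. Consider a nonempty set obtained by prescribing the values of $X_1,\dots,X_{n-1}$, and apply Lemma \ref{lem:cut}.

If $\sigma_{n-1}=0$, this set is a union of long arcs of level $n$. On it $X_n$ takes each of the values $1,\dots,a_n-1$ with conditional probability $1/\beta_n$, and otherwise equals $a_n$.

If $\sigma_{n-1}=1$, the set consists of the last slices and the remainders of certain long arcs of level $n-1$. It therefore contains equally many long and short arcs of level $n$. On it $X_n$ takes each of the values $0,\dots,a_n-1$ with conditional probability $1/(\beta_n+1)$, and otherwise equals $a_n$.

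So the conditional law of $X_n$ is the image of Lebesgue measure on $(0,1)$ under $f_{n,\sigma_{n-1}}$, where
\[f_{n,0}(u)=\min(a_n,\lceil\beta_nu\rceil),\qquad f_{n,1}(u)=\min(a_n,\lfloor(\beta_n+1)u\rfloor).\]
Using independent auxiliary randomness for each $n$, choose $\xi_n$ uniformly in the interval $f_{n,\sigma_{n-1}}^{-1}(X_n)$. Given the $X_i$ and $\xi_i$ with $i<n$, the variable $\xi_n$ is uniform on $(0,1)$. Hence the $\xi_n$ are independent. Also $X_n=f_{n,\sigma_{n-1}}(\xi_n)$, so $X_n$ is $\mathcal G_n$-measurable and \eqref{eq:close} holds.

Now let $D_n=X_n-h_n-a_n(\xi_n-\frac12)$. Then $\EE D_n=0$ and $|D_n|\le3$. The expectation $\EE(D_n\mid\mathcal G_{n-1})$ is an affine function of $\sigma_{n-1}$ with slope at most $3$ in absolute value. Likewise $\EE(\sigma_n\mid\mathcal G_{n-1})$ is an affine function of $\sigma_{n-1}$, and the absolute value of its slope is
\[\frac{a_n}{\beta_n+1}-\frac{a_n-1}{\beta_n}=\frac{\beta_n+1-a_n}{\beta_n(\beta_n+1)}\le\frac12.\]
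Iterating, we get $|\EE(D_j\mid\mathcal G_i)|\le3\cdot2^{i+1-j}$ for $i<j$. Therefore $Y_n-Z_n=\sum_{i\le n}D_i$ has variance $O(n)$.

Chebyshev's inequality and the Borel--Cantelli Lemma give $Y_n-Z_n=o(n)$ almost surely along the squares. Since the $D_i$ are bounded, the same holds along all $n$. As $Y_n\ge n/2$, we conclude that $Z_n/Y_n\to1$.
\end{proof}

We also need to know that $Z_n$ is unlikely to grow much more slowly than its mean.

\begin{lem}\label{lem:small}
For $0\le m<n$ and $y>0$, we have $\PP(Z_n-Z_m\le y)\le 6y/(M_n-M_m)$.
\end{lem}

\begin{proof}
For $s>0$, the inequality $\tanh(s/2)\le s/2$ gives $\EE e^{-s\xi_i}=(1-e^{-s})/s\le(1+s/2)^{-1}$. By \eqref{eq:inc} and Markov's inequality,
\[\PP(Z_n-Z_m\le y)\le e\prod_{i=m+1}^n\Big(1+\frac{a_i}{2y}\Big)^{-1}\le\frac{2ey}{A_n-A_m}.\]
Finally, $A_n-A_m\ge M_n-M_m$ by \eqref{eq:h}.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

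We first treat $Z_n$, using the geometric blocking familiar from the strong law of large numbers. Given $\rho>1$, define
\[n_1=1,\qquad n_{k+1}=\min\{n:M_n\ge\rho M_{n_k}\},\qquad \mu_k=M_{n_k},\qquad\zeta_k=Z_{n_k},\]
and let $\mu_0=\zeta_0=0$. Since $Z_n$ is increasing,
\begin{equation}\label{eq:block}
\frac{Z_n}{\phi(M_n)}\ge\frac{\zeta_k}{\rho\,\phi(\mu_k)}\qquad\text{for }n_k\le n<n_{k+1}.
\end{equation}

\begin{prop}\label{prop:liminf}
Almost surely, $\liminf Z_n/\phi(M_n)=\kappa(\alpha,\psi)$.
\end{prop}

\begin{proof}
Fix $c>0$ and $\rho>1$. Let $w_n=h_n/M_n$ and $P_n=\PP(Z_n\le c\phi(M_n))=G_n(c/\psi(M_n))$. By \eqref{eq:h}, $w_n$ is within a factor $2$ of $a_n/A_n$. It therefore suffices to show that the lower limit is almost surely at least $c/\rho^2$ if $\sum w_nP_n<\infty$, and at most $c\rho^2$ otherwise.

\medskip
\noindent\textsc{Case 1:} $\sum w_nP_n<\infty$. The sets $B_k=\{n\le n_k:M_n>\mu_k/\rho\}$ are disjoint, and $\sum_{n\in B_k}w_n\ge1-1/\rho$. For $n\in B_k$ we have $Z_n\le\zeta_k$ and $\phi(\mu_k)\le\rho\phi(M_n)$, so $\PP(\zeta_k\le c\phi(\mu_k)/\rho)\le P_n$. These probabilities are therefore summable in $k$. The Borel--Cantelli Lemma and \eqref{eq:block} give the claim.

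\medskip
\noindent\textsc{Case 2:} $\sum w_nP_n=\infty$. Put $y_k=\rho c\phi(\mu_k)$. The $w_n$ with $n_k\le n<n_{k+1}$ sum to at most $\rho$, so \eqref{eq:block} gives $\sum_k\PP(\zeta_k\le y_k)=\infty$.

Let $j(l)$ be the largest $k\in[0,l)$ with $2\mu_k\le(\rho-1)y_l$, and let
\[H_l=\{\zeta_l-\zeta_{j(l)}\le y_l\}.\]
Then $\sum\PP(H_l)=\infty$. On $H_l$ we have $\zeta_l\le\rho y_l$ by \eqref{eq:inc}, so it is enough to show that infinitely many $H_l$ occur.

If $k\le j(l)$, then $H_k$ and $H_l$ are independent. If $j(l)<k<l$, then $y_l<2\mu_k/(\rho-1)$, and $H_l$ is contained in the event $\{\zeta_l-\zeta_k\le y_l\}$, which is independent of $H_k$. In that case Lemma \ref{lem:small} gives
\[\PP(H_k\cap H_l)\le\PP(H_k)\,\frac{6y_l}{\mu_l-\mu_k}\le\frac{12\,\PP(H_k)}{(\rho-1)(\rho^{l-k}-1)}.\]
Hence the variance of $\sum_{l\le m}\chi_{H_l}$ is at most a constant multiple of its mean. By Chebyshev's inequality these sums tend to infinity in probability. Being monotone in $m$, they do so almost surely.
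\end{proof}

Next we estimate
\[v_n(t)=\PP\Big(\sum_{i=1}^na_i(\xi_i-\tfrac12)\le-tA_n\Big).\]
We separate the largest weights from the rest, as Montgomery-Smith \cite{MS} does for sums of random signs.

\begin{lem}\label{lem:tails}
For $0<t<1$ and every integer $r\ge2/t$,
\[v_n(t/8)\ge\tfrac18e^{-m_n(t)}\qquad\text{and}\qquad v_n(t)\le e^{2-m_n(t/r)}.\]
\end{lem}

\begin{proof}
Let $m=m_n(t)$, and list $a_1,\dots,a_n$ in decreasing order. For any integer $s\ge1$, the first $\lceil m/s\rceil$ terms carry at least a fraction $1/s$ of the sum of the first $m$. Thus
\begin{equation}\label{eq:m}
m_n(t/s)\le1+m/s.
\end{equation}

For the lower bound, require $\xi_i\le1/4$ for the $m_n(t/2)$ largest weights, and require the remaining part of the sum to be non-positive. By symmetry and \eqref{eq:m}, this gives $v_n(t/8)\ge\frac12\,4^{-m_n(t/2)}\ge\frac18\,2^{-m}$.

For the upper bound, suppose $m\ge2$. The $m-1$ largest weights sum to less than $tA_n$, so they contribute at least $-tA_n/2$. Each other weight is at most $tA_n/(m-1)$, so their squares sum to at most $tA_n^2/(m-1)$. Hoeffding's inequality gives $v_n(t)\le e^{-t(m-1)/2}$, which is also true when $m=1$. Now apply \eqref{eq:m} with $s=r$.
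\end{proof}

It remains to control the times inside a level.

\begin{proof}[Proof of Theorem B]
(i) Write $\kappa=\kappa(\alpha,\psi)$. Propositions \ref{prop:couple} and \ref{prop:liminf} give $\liminf Y_n/\phi(M_n)=\kappa$ almost everywhere. Taking $K=K_n$ shows that $\liminf S'_K/\phi(E'_K)\le\kappa$. Since $Y_n/\phi(M_n)$ has mean $\psi(M_n)$, Fatou's Lemma also gives $\kappa\le\lim_{y\to\infty}\psi(y)$.

Let $K=K_n+tq_n$ as in \eqref{eq:between}. If $t\ge X_{n+1}$, then
\[\frac{S'_K+2}{\phi(E'_K)}\ge\frac{Y_{n+1}}{\phi(M_{n+1})}.\]
If $t<X_{n+1}$, then $S'_K+2\ge Y_n+t+1$. As $M_n\le E'_K\le M_n+t+1$, we get
\[\frac{S'_K+2}{\phi(E'_K)}\ge\psi(M_n)\frac{Y_n+t+1}{M_n+t+1}\ge\min\Big(\frac{Y_n}{\phi(M_n)},\,\psi(M_n)\Big).\]
Both bounds have lower limit at least $\kappa$, which proves (i).

\medskip
(ii) Take $\psi\equiv1$ and put $\bar\kappa=2-\kappa(\alpha)$. The sequences $(Z_n)$ and $(2M_n-Z_n)$ have the same law. Hence, almost surely,
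\[\limsup Y_n/M_n=\limsup Z_n/M_n=\bar\kappa.\]
Fix $\eta\in(0,1)$. We claim that almost surely, for all large $n$,
\begin{equation}\label{eq:top}
Z_n+a_{n+1}\le(\bar\kappa+3\eta)(M_n+a_{n+1}/2).
\end{equation}
The failure of \eqref{eq:top} is an event in $\mathcal G_n$. Where it occurs infinitely often, the conditional Borel--Cantelli Lemma shows that it almost surely occurs infinitely often together with $\xi_{n+1}>1-\eta$. At such $n$, \eqref{eq:h} and \eqref{eq:inc} give
\[Z_{n+1}\ge Z_n+(1-\eta)a_{n+1}>(\bar\kappa+\eta)(M_n+a_{n+1}/2)\ge(\bar\kappa+\eta)(M_{n+1}-1).\]
This happens only finitely often, so the claim holds.

Now write $a=a_{n+1}$ and $K=K_n+saq_n$ with $s\in[0,1]$. We have $\EE\min(s,\xi_{n+1})=s-s^2/2$, so \eqref{eq:between} and \eqref{eq:close} give
\[S'_K\le Y_n+as+1,\qquad E'_K\ge M_n+a(s-s^2/2)-2.\]
The function
\[s\mapsto Z_n+as-(\bar\kappa+3\eta)\big(M_n+a(s-s^2/2)\big)\]
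is convex. For large $n$ it is non-positive at $s=0$ and, by \eqref{eq:top}, at $s=1$. It is therefore non-positive on $[0,1]$. Since $Y_n\sim Z_n$ and $\eta$ is arbitrary, $\limsup S'_K/E'_K=\bar\kappa$.

The lower limit is $\kappa(\alpha)$ by (i). Consecutive terms of the bounded sequence $S'_K/E'_K$ differ by $O(1/E'_K)$, so its limit points fill the whole interval.

\medskip
(iii) By (ii), the ratio tends to $1$ almost everywhere if $\kappa(\alpha)=1$, and converges almost nowhere if $\kappa(\alpha)<1$. By \eqref{eq:h}, $v_n(t)\le G_n(1-t)\le v_n(t/2)$. So $\kappa(\alpha)=1$ exactly when $\sum(a_n/A_n)v_n(t)<\infty$ for all $t\in(0,1)$. By Lemma \ref{lem:tails} this is equivalent to \eqref{eq:crit}.
\end{proof}

\begin{rem}\label{rem:examples}
If $a_n=o(A_n/\log\log A_n)$, then $\max_{i\le n}a_i$ obeys the same bound. So for each $t$ we eventually have $m_n(t)\ge2\log\log A_n$. As $\sum_{n\ge2} a_n/(A_n\log^2A_n)$ always converges, \eqref{eq:crit} holds.

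At the other extreme, suppose $a_n/A_n\to1$ along a subsequence. We have $Z_n\le2A_{n-1}+1+a_n\xi_n$ and $M_n\ge a_n/2$. So for each $c\in(0,1)$, eventually $G_n(c)\ge c/4$ along that subsequence. Hence $\kappa(\alpha)=0$.
\end{rem}

\section{Proof of Theorem A}\label{sec:A}

By Theorem B, the integral test amounts to two lemmas about $\kappa(\alpha,\psi)$.

\begin{lem}\label{lem:Aconv}
If \eqref{eq:testA} converges, then $\kappa(\alpha,\psi)=\infty$ for every irrational $\alpha$.
\end{lem}

\begin{proof}
Take $\rho=2$ in Section \ref{sec:B} and fix $c>0$. For $k\ge2$, put $\psi_k=\psi(\mu_k)$, $r_k=\mu_k/\mu_{k-1}\ge2$ and $y=c\phi(\mu_k)$. By independence and two applications of Lemma \ref{lem:small},
\[\PP(\zeta_k\le y)\le\PP(\zeta_k-\zeta_{k-1}\le y)\,\PP(\zeta_{k-1}\le y)\le\frac{12c}{\psi_k}\min\Big(1,\frac{6cr_k}{\psi_k}\Big).\]
For $r\ge2$ and $p\ge1$ we have $\min(1,r/p)=O(\log r/\log(2+p))$, as one sees by separating the cases $r\ge\sqrt p$ and $r<\sqrt p$. So, with $C$ depending only on $c$,
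\[\PP(\zeta_k\le c\phi(\mu_k))\le\frac{C\log r_k}{\psi_k\log(2+\psi_k)}\le C\int_{\mu_{k-1}}^{\mu_k}\frac{du}{u\,\psi(u)\log(2+\psi(u))}.\]
This is summable in $k$. The Borel--Cantelli Lemma, \eqref{eq:block} and Proposition \ref{prop:liminf} give $\kappa(\alpha,\psi)\ge c/2$, and $c$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:Adiv}
If \eqref{eq:testA} diverges, then $\kappa(\alpha,\psi)=0$ for some irrational $\alpha$.
\end{lem}

\begin{proof}
If $\psi$ is bounded, take $a_n=n!$ and use Remark \ref{rem:examples}. Otherwise choose $y_1\ge1$ with $\psi(y_1)\ge2$, and let $y_{n+1}$ be the least $y\ge y_n$ with $y\ge y_n\psi(y)^2$. Such a $y$ exists, since otherwise $\psi(y)>\sqrt{y/y_n}$ for all $y\ge y_n$ and the integral would converge. Note that $y_{n+1}\ge4y_n$.

Let $p=\psi(y_n)$. On $[y_n,y_{n+1})$ we have $\psi(y)\ge\max(p,\sqrt{y/y_n})$. This interval therefore contributes at most
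\[\int_1^{p^2}\frac{dr}{rp\log(2+p)}+\int_{p^2}^\infty\frac{dr}{r^{3/2}}\le\frac4p\]
to \eqref{eq:testA}. It follows that $\sum1/\psi(y_n)=\infty$.

Define $\alpha$ by $a_n=\lceil y_n\rceil$. Then
\[A_{n-1}\le3y_{n-1}\le3\phi(y_n)/\psi(y_n)=o(\phi(y_n)),\]
and in particular $a_n/A_n\to1$. Also $\phi(M_n)\ge\phi(y_n)/2$ and $Z_n\le2A_{n-1}+1+a_n\xi_n$. So for each $c>0$ and all large $n$,
\[\PP(Z_n\le c\phi(M_n))\ge\PP\big(a_n\xi_n\le c\phi(y_n)/4\big)\ge\frac{c}{8\psi(y_n)}.\]
The series defining $\kappa(\alpha,\psi)$ thus diverges for every $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The integral test follows from Theorem B(i) and Lemmas \ref{lem:Aconv} and \ref{lem:Adiv}. Apply it with $\psi(y)=\max(1,y^\epsilon)$, where $0<\epsilon<1$, and combine it with Theorem B(ii). For almost every $x$ and all large $N$ we get $E_N^{1-\epsilon}\le S_N(x)\le3E_N$. Now let $\epsilon\to0$ along a sequence.
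\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We use three classical facts. First, with respect to Lebesgue measure on $\alpha$, and conditionally on any values of $a_1,\dots,a_{n-1}$,
\begin{equation}\label{eq:khin}
\frac1{3b^2}<\lambda(a_n=b\mid a_1,\dots,a_{n-1})<\frac2{b^2}
\end{equation}
for every $b\ge1$ \cite[p.~60]{Khi}. The other two are the theorems of Diamond and Vaaler \cite{DV} and of L\'evy \cite{Lev}: for almost every $\alpha$,
\begin{equation}\label{eq:DV}
A_n-\max_{i\le n}a_i\sim\frac{n\log n}{\log2}\qquad\text{and}\qquad\log q_n\sim\frac{\pi^2n}{12\log2}.
\end{equation}
Let $\Lambda_n=n(\log n)^{3/4}$, and let $i_n$ be the first index at which $\max_{i\le n}a_i$ is attained.

\begin{lem}\label{lem:one}
For almost every $\alpha$, at most one of $a_1,\dots,a_n$ exceeds $\Lambda_n$ for all large $n$, and none of them does for infinitely many $n$.
\end{lem}

\begin{proof}
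By \eqref{eq:khin}, the set where two of the first $2^{k+1}$ elements exceed $\Lambda_{2^k}$ has measure $O(k^{-3/2})$. This is summable, which gives the first claim. The set where $a_{i_n}>\Lambda_n$ has measure $O((\log n)^{-3/4})$. This tends to $0$, which gives the second.
\end{proof}

\begin{lem}\label{lem:bulk}
For almost every $\alpha$, almost surely $\displaystyle\liminf_{n\to\infty}\frac{Z_n}{n\log n}=\frac1{2\log2}$.
\end{lem}

\begin{proof}
Fix $\alpha$ satisfying \eqref{eq:DV} and Lemma \ref{lem:one}. By \eqref{eq:inc}, $Z_n\ge\sum_{i\le n,\,i\ne i_n}a_i\xi_i$. This sum has mean asymptotic to $n\log n/(2\log2)$. For large $n$ the squares of its weights add up to at most $2\Lambda_nn\log n$. By Hoeffding's inequality, it falls $\epsilon n\log n$ below its mean with probability at most $\exp(-\epsilon^2(\log n)^{1/4})$. These bounds are summable along $n=\lfloor\rho^k\rfloor$ for any $\rho>1$. Since $Z_n$ is increasing, the lower limit is at least $1/(2\log2)$.

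Along the infinitely many $n$ with $a_{i_n}\le\Lambda_n$, we have $\EE Z_n=M_n\le A_n/2+n\sim n\log n/(2\log2)$. By Fatou's Lemma the lower limit has expectation at most $1/(2\log2)$, so it almost surely equals this value.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $\alpha$ uniformly in $(0,1)$ and the $\xi_n$ independently of $\alpha$. By Theorem B(i), Proposition \ref{prop:liminf} and Fubini's Theorem, the integral test follows once we compute $\liminf Z_n/\phi(M_n)$ almost surely on this product space.

\medskip
\noindent\textsc{Case 1:} \eqref{eq:testC} converges. Then $\psi\to\infty$. Fix $c>0$, and suppose that $Z_n\le c\phi(M_n)$ for some large $n$. By \eqref{eq:h} and \eqref{eq:DV} we have $n\le M_n\le A_n$. With Lemma \ref{lem:bulk}, this gives
\[\tfrac12n\log n\le Z_n\le cA_n/\psi(n).\]
So $A_n\ge\psi(n)n\log n/(2c)$, and \eqref{eq:DV} forces $a_i\ge A_n/2$ for $i=i_n$. As $a_i\xi_i\le Z_n$, we obtain
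\[a_i\ge\frac{\psi(i)\,i\log i}{4c}\qquad\text{and}\qquad\xi_i\le\frac{2c}{\psi(i)}.\]
For a given $i\ge2$, these two inequalities hold together with probability $O(1/(i\,(\log i)\,\psi(i)^2))$, by \eqref{eq:khin}. Almost surely, then, they hold for only finitely many $i$. Since $a_{i_n}\ge A_n/2\ge n/2$, each $i$ accounts for only finitely many $n$. Hence the lower limit is at least $c$, for every $c$.

\medskip
\noindent\textsc{Case 2:} \eqref{eq:testC} diverges. Let $\psi_n=\psi(n^2)$. The substitution $y\mapsto y^2$ shows that $\sum1/(n\,(\log n)\,\psi_n^2)=\infty$. The terms with $\psi_n>\log n$ have finite sum, so we restrict attention to those $n$ with $\psi_n\le\log n$.

Fix $C\ge1$. Put $b_n=C\psi_nn\log n$ and
\[H_n=\{b_n\le a_n\le2b_n,\ \xi_n\le1/(C\psi_n)\}.\]
By \eqref{eq:khin}, the probability of $H_n$ given all $a_i,\xi_i$ with $i<n$ is at least a constant multiple of $1/(C\psi_nb_n)$. By the conditional Borel--Cantelli Lemma, infinitely many $H_n$ occur almost surely.

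Suppose that $H_n$ occurs and $n$ is large. Then $a_n>\Lambda_n$, so $i_n=n$ by Lemma \ref{lem:one}, and $A_{n-1}\le2n\log n$ by \eqref{eq:DV}. Therefore
\[Z_n\le2A_{n-1}+1+a_n\xi_n\le7n\log n.\]
Also $b_n/2\le M_n\le n^2$, so $\phi(M_n)\ge\frac12Cn\log n$. The lower limit is thus at most $14/C$, for every $C$. This proves the integral test.

\medskip
Taking $\psi\equiv1$ gives $\kappa(\alpha)=0$ for almost every $\alpha$, so the set of limit points is $[0,2]$ by Theorem B(ii). For $\psi(y)=(\log\log y)^\gamma$, the integral converges exactly when $\gamma>1/2$, and this yields the constant $-1/2$. Finally, for $K_n\le K<K_{n+1}$ we have $S'_K\ge Y_n$, with equality at $K=K_n$, and \eqref{eq:DV} gives
\[\log K\,\log\log K\sim\frac{\pi^2}{12\log2}\,n\log n.\]
Proposition \ref{prop:couple} and Lemma \ref{lem:bulk} now yield the constant $6/\pi^2$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}

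Let $\nu$ be normalized Lebesgue measure on the simplex of length vectors $\ell=(\ell_1,\dots,\ell_d)$. Let $T$ be the interval exchange with lengths $\ell$ and the given permutation. For a word $w$, let $I_w$ be the set of points whose coding begins with $w$. When nonempty, $I_w$ is an interval on which $T^{|w|}$ is a translation. Let $\epsilon_n$ and $g_n$ be the least and greatest lengths of the nonempty $I_w$ with $|w|=n$. Both are non-increasing in $n$.

By Keane's theorem \cite{Kea}, if the $\ell_a$ are rationally independent, then $T$ is minimal and the $d-1$ interior division points have infinite, disjoint orbits. In that case exactly $(d-1)n+1$ words of length $n$ occur. So $V_j$ is a union of at most $d-1$ intervals $I_w$ with $|w|=j+1$.

Estimates of the following kind go back to Boshernitzan \cite{Bos}. We include a proof of the form we need.

\begin{lem}\label{lem:short}
For $n\ge2$ and $\eta>0$, we have $\nu(\epsilon_n\le\eta)\le3d^3n\eta$.
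\end{lem}

\begin{proof}
Fix a $T$ with rationally independent lengths, and let $\mathcal L$ be its set of words of length $n$. Let $\Delta_{\mathcal L}$ be the set of all length vectors which produce this same set of words. Finitely many disjoint sets of this form cover almost all of the simplex. It therefore suffices to prove the bound conditionally on a $\Delta_{\mathcal L}$ of positive measure.

Regard each $w\in\mathcal L$ as an edge from its prefix to its suffix of length $n-1$. This is the Rauzy graph. Let $P$ be the convex set of positive edge weights $(x_w)$ with total $1$ and with equal inflow and outflow at each vertex. Every vector in $\Delta_{\mathcal L}$ gives a point $(\lambda(I_w))$ of $P$, because Lebesgue measure is invariant.

Conversely, let $x\in P$, and let $T'$ have lengths $\ell'_a=\sum_{w_0=a}x_w$. Lay out intervals $I'_w$ of lengths $x_w$ in the same order as the $I_w$. For a shorter word $u$, let $I'_u$ be the union of the $I'_w$ with prefix $u$. The intervals $T'I'_w$ appear in the same order as the $TI_w$, and $I_u=\bigcup_aTI_{au}$ for each vertex $u$. The flow condition says that $\lambda(I'_u)=\sum_ax_{au}$, so also $I'_u=\bigcup_aT'I'_{au}$. By induction on the length of a word $v$, the $T'$-coding of each point of $I'_v$ begins with $v$. Thus $\ell'\in\Delta_{\mathcal L}$, and $x$ can be recovered from $\ell'$.

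So $x\mapsto\ell'$ is an affine bijection from $P$ onto $\Delta_{\mathcal L}$. In particular $P$ has dimension $d-1$, and the conditional measure corresponds to normalized volume on $P$.

Each edge $w$ lies on a simple directed cycle, which has at most $dn$ edges. Equal weights on that cycle give a point $x^*\in\overline P$ with $x^*_w\ge1/(dn)$. We may assume $r=dn\eta<1$. Then $(1-r)P+rx^*$ is contained in $P\cap\{x_w>\eta\}$. Hence $\{x_w\le\eta\}$ has relative volume at most $1-(1-r)^{d-1}\le d^2n\eta$.

Finally, the graph is connected by minimality and has $d-1$ more edges than vertices. So at most $3(d-1)$ edges leave a vertex whose in-degree or out-degree exceeds $1$. Following any other edge backwards, we see that it has the same weight as one of these. Summing over these edges proves the lemma.
\end{proof}

A long interval at one time forces a short interval at an earlier time. A relation of this type also appears in \cite[\S2.2]{CC1}.

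\begin{lem}\label{lem:long}
For $j\ge1$ and $t\ge4$, we have $\nu(jg_j>t)\le12d^3/t$.
\end{lem}

\begin{proof}
Suppose $T$ is minimal, $|w|=j$ and $\lambda(I_w)>t/j$. Let $q\ge1$ be least with $I_w\cap T^{-q}I_w\ne\emptyset$. The sets $T^{-i}I_w$ with $0\le i<q$ are disjoint, so $q<j/t$. Take $x\in I_w\cap T^{-q}I_w$. The first $j+q$ symbols of its coding have period $q$. Let $u$ be the word formed by the first $q$ of them.

By minimality of $q$, the word $u$ is not a proper power, so its $q$ cyclic shifts are distinct. The sets $T^iI_{uu}$ with $0\le i<q$ are therefore disjoint, and $\lambda(I_{uu})\le1/q$.

On $I_u$ the map $T^q$ is translation by some $s\ne0$. With $r=\lfloor j/q\rfloor$, the points $x,x+s,\dots,x+(r-1)s$ all lie in the interval $I_{uu}$. Hence
\[|s|\le\frac1{q(r-1)}\le\frac1{j-2q}\le\frac2j.\]
As $I_{uu}=I_u\cap(I_u-s)$ is nonempty, $I_u\setminus I_{uu}$ has length $|s|$. It is a union of intervals $I_v$ with $|v|=2q$. So $\epsilon_n\le\epsilon_{2q}\le2/j$ for $n=\lfloor2j/t\rfloor$, and Lemma \ref{lem:short} gives the result.
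\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\gamma_k=2^kg_{2^k}$. By Lemma \ref{lem:long}, for almost every $\ell$ we have $\gamma_k\le k^2$ for all large $k$. The same lemma gives $\int\min(\gamma_k,k^2)\,d\nu=O(\log k)$. Hence $\sum_{k\ge2}\gamma_k/(k\log^3k)<\infty$ for almost every $\ell$. Fix a rationally independent $\ell$ with both properties.

The function $F_k=\sum_{2^k\le j<2^{k+1}}\chi_{V_j}$ has integral at most $d\gamma_k$. So $\sum_{k\ge2}F_k/(k\log^3k)$ is integrable, and in particular finite almost everywhere. It follows that $E_N$, and $S_N(x)$ for almost every $x$, are $O(\log N\,(\log\log N)^3)$.

For the lower bound, note that $c_0\dots c_{N+1}$ is determined by $c_0$, $c_1$ and the list of symbols $c_{j+1}$ at the undetermined steps $1\le j\le N$. Thus $\{S_N\le m\}$ is covered by at most $d^{m+2}$ intervals of length at most $g_N$. Take $N=2^k$ and $m=\lfloor k\log2/(2\log d)\rfloor$. For large $k$ the resulting measure is at most $d^2k^22^{-k/2}$, which is summable. Therefore $\liminf S_N(x)/\log N\ge1/(2\log d)$ for almost every $x$. By Fatou's Lemma the same bound holds for $E_N$.

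Both $\log S_N(x)$ and $\log E_N$ are thus $\log\log N+O(\log\log\log N)$, and their ratio tends to $1$.
\end{proof}

\end{document}
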